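\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\P}{\mathbf P}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\title[Perfect points on supersingular K3 surfaces]{Perfect points on elliptic supersingular K3 surfaces: the optimal ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

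\begin{document}

\begin{abstract}
We show that in characteristic $p\geq 23$ a non-Jacobian elliptic fibration on a supersingular K3 surface has a purely inseparable multisection if and only if it is isotrivial. We give an explicit counterexample in characteristic $19$, so the bound is optimal. For every $p\geq5$ and every Artin invariant other than $2$, we show that the surfaces in a dense Zariski open subset of moduli have no non-Jacobian fibration with such a multisection. Every surface of Artin invariant $2$ has one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq5$. This note is about the following case of a question of Bragg and Lieblich \cite[Question 1.1]{BL}.

\begin{question}\label{q}
Which elliptic fibrations on supersingular K3 surfaces over $k$ have a purely inseparable multisection?
\end{question}

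Call a fibration \emph{exceptional} if it has a purely inseparable multisection but no section. The main theorem of \cite{BL} says that a very general supersingular K3 surface of Artin invariant $8$, $9$ or $10$ has no exceptional fibration. More recently, Zou \cite{Zou} showed that the geometric generic twist of a Jacobian fibration with ordinary generic fiber is not exceptional. Both results concern sufficiently generic surfaces, and neither applies to a surface over $\overline{\F}_p$. In the other direction, non-Jacobian fibrations with supersingular generic fiber are exceptional, and Bragg and Lieblich knew of no non-isotrivial example \cite[Proposition 6.10, Remark 6.11]{BL}.

For $p\geq23$ we answer Question \ref{q} for every surface.

\begin{thm}\label{thm:all}
Suppose $p\geq23$. An elliptic fibration on a supersingular K3 surface has a purely inseparable multisection if and only if it has a section or is isotrivial.
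\end{thm}

The bound on $p$ cannot be lowered.

\begin{thm}\label{thm:19}
If $p=19$, there is a supersingular K3 surface over $k$ with a non-isotrivial exceptional fibration.
\end{thm}

In all characteristics $p\geq 5$, we find the exact range of Artin invariants in which the theorem of Bragg and Lieblich holds, and we replace ``very general'' by a Zariski open condition. Write $M_\sigma$ for Ogus's period space of surfaces of Artin invariant $\sigma$.

\begin{thm}\label{thm:general}
Let $p\geq5$ and $1\leq\sigma\leq10$.
\begin{enumerate}
\item If $\sigma\neq2$, there is a dense open subset $U\subset M_\sigma$ such that no surface with period in $U$ has an exceptional fibration.
\item Every surface of Artin invariant $2$ has an exceptional fibration.
\end{enumerate}
\end{thm}

Often no surface needs to be discarded.

\begin{cor}\label{cor:every}
Let $p\geq23$ and let $X$ be a supersingular K3 surface of Artin invariant $\sigma$. Then $X$ has no exceptional fibration in each of the following cases: $\sigma$ is odd; $p\equiv1\pmod 3$ and $\sigma\geq7$; $p\equiv1\pmod{12}$ and $\sigma\neq2$.
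\end{cor}

We do not decide whether non-isotrivial exceptional fibrations exist on special supersingular K3 surfaces when $5\leq p\leq17$.

\subsection{The idea}
Pulling back the invariant differential along a purely inseparable point gives a nonzero $1$-form on a curve. This idea is due to Kim \cite{Kim}. It was developed by R\"ossler \cite{Ros} and applied to torsors with semistable reduction by Yuan \cite{Yuan}. In Section \ref{sec:degree} we bound the poles of this form at additive fibers, and compare them with the zeros of a multiple of $\Delta^2$, where $\Delta$ is the discriminant. The number $23$ appears because $\Delta^2$ has weight $24$. Together with a list of the isotrivial cases, this proves Theorem \ref{thm:all} in Section \ref{sec:iso}.

In Section \ref{sec:example} we write down an elliptic curve over $\F_{19^4}(t)$ whose minimal model is a supersingular K3 surface, and compute its Mordell--Weil group. The Birch and Swinnerton-Dyer formula then shows that its Tate--Shafarevich group is too large for Frobenius to be injective on it. Comparing isogenous curves in this way goes back to Cassels.

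In Section \ref{sec:general} we prove Theorem \ref{thm:general}. A count of moduli handles the generic surface, and the cone theorem lets us pass from there to an open set.

\subsection{Relation to the Artin conjecture}
Zou \cite{Zou} proves that supersingular K3 surfaces of Artin invariant at most $9$ are unirational. He obtains the same for those of Artin invariant $10$ that have a fibration with supersingular generic fiber. By Theorem \ref{thm:all} and Lemma \ref{lem:iso}, when $p\geq23$ these are the only surfaces of Artin invariant $10$ on which an exceptional fibration is available.

\section{Definitions and notation}\label{sec:defs}

Put $K=k(t)$. An \emph{elliptic fibration} $X\to\P^1$ has as generic fiber a smooth curve $T$ of genus one. It is \emph{Jacobian} if it has a section. The curve $T$ is a torsor under its Jacobian $E$, and the fibration is \emph{isotrivial} if $j(E)\in k$. A \emph{purely inseparable multisection of degree $q=p^n$} is the closure of a closed point of $T$ with residue field $K^{1/q}$.

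Write $F^n:E\to E^{(q)}$ for the relative Frobenius. The relative Frobenius $T\to T^{(q)}$ is equivariant for $F^n$. Hence $T(K^{1/q})\neq\emptyset$ if and only if $F^n$ kills the class of $T$ in $\H^1(K,E)$. Let $\Sha(E)\subset\H^1(K,E)$ be the group of torsors with a point over every completion of $K$.

A K3 surface is \emph{supersingular} if it has Picard number $22$. Its \emph{Artin invariant} is defined by $\operatorname{disc}\NS(X)=-p^{2\sigma(X)}$. We use the following known facts, in which $\Omega\supset k$ is any algebraically closed field.

\begin{enumerate}
\item[(A)] If $X$ is an elliptic K3 surface, then the minimal model $J$ of $E$ is a K3 surface with the same Picard number, and $T\in\Sha(E)\cong\Br(J)$. Conversely, if $J$ is a K3 surface, so is the minimal model of any element of $\Sha(E)$ \cite[Chapter 11]{Huy}.

\item[(B)] If $J$ is supersingular, there is a surjective homomorphism $\Omega\to\Br(J_\Omega)$, functorial in $\Omega$. In particular, $p$ kills $\Br(J)$. If $X$ corresponds to a nonzero class, then $\sigma(X)=\sigma(J)+1$. See \cite[\S4]{Artin} and \cite[Theorem 2.2.6, \S4.3]{BLtw}.

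\item[(C)] The space $M_\sigma$ of strictly characteristic subspaces is of finite type over $k$ and has pure dimension $\sigma-1$. Supersingular K3 surfaces of Artin invariant $\sigma$ over $\Omega$ correspond, compatibly with field extension, to the orbits of a finite group on $M_\sigma(\Omega)$. \'Etale locally on $M_\sigma$ they form projective families \cite{Og79,Og83}. We call a surface \emph{generic} if its period lies over a generic point of $M_\sigma$.

\item[(D)] An automorphism of a supersingular K3 surface of Artin invariant $\sigma$ acts on the regular $2$-form by a $(p^\sigma+1)$st root of unity \cite{Nyg}. If the surface is generic and $\sigma\geq2$, it acts by $\pm1$ \cite[Theorem 3.1]{Jang}.
\end{enumerate}

\section{Degrees of purely inseparable multisections}\label{sec:degree}

In this section $E$ is any elliptic curve over $K$. Let $y^2=x^3+ax+b$ be its minimal Weierstrass model, where $a$ and $b$ are binary forms of degrees $4\chi$ and $6\chi$. The K3 case is $\chi=2$. Put $\Delta=4a^3+27b^2$. For $v\in\P^1(k)$, set
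\[
\delta_v=\min\{3v(a),2v(b)\},\qquad n_v=\max\{0,-v(j(E))\}.
\]
Then $v(\Delta)=\delta_v+n_v$. Let $S$ be the set of zeros of $\Delta$.

When $E$ is semistable, the following inequality is Yuan's \cite[\S1.5]{Yuan}.

\begin{prop}\label{prop:ineq}
If $T\in\Sha(E)$ has a closed point with residue field $K^{1/q}$, where $q>1$, then
\[
q\chi+2\leq\sum_{v\in S}\left(1+\left\lfloor\frac{q\delta_v}{12}\right\rfloor\right).
\]
\end{prop}

\begin{proof}
Let $K'=K^{1/q}$, let $\psi:C\to\P^1$ be the corresponding map of smooth rational curves, and let $P:\Spec K'\to T$ be the point. Since $P$ is a closed immersion, $P^*\Omega^1_{T/K}\to\Omega^1_{K'/K}$ is surjective. Since $q>1$, the target equals $\Omega^1_{K'/k}$. The regular differentials on $T$ are canonically those on $E$, and the N\'eron differentials of $E$ form the line bundle $\cO(\chi)$. Thus $P^*$ is a nonzero rational section of
\[
\psi^*\cO(-\chi)\otimes\Omega^1_C,
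\]
a line bundle of degree $-q\chi-2$. It suffices to show that this section is regular away from $S$, and has a pole of order at most $1+\lfloor q\delta_v/12\rfloor$ above $v\in S$.

Fix $v$ and write the completions as $k((t))\subset k((s))$ with $s^q=t$. A point of $T$ over $k((t))$ identifies $T$ with $E$ over that field, compatibly with differentials. So we may regard $P$ as a point of $E(k((s)))$. Let $\omega$ be a N\'eron differential at $v$. If $v\notin S$, then $P$ extends to a $k[[s]]$-point of the smooth proper model, and $P^*\omega$ is regular.

In general, put $\pi^{12}=t$ and $\varpi^q=\pi$, so that $\varpi^{12}=s$. Dividing $x$ by $\pi^{2\delta_v}$ and $y$ by $\pi^{3\delta_v}$ gives a semistable equation over $k[[\pi]]$, with N\'eron differential $\pi^{\delta_v}\omega$. The point $P$ extends to a $k[[\varpi]]$-point of the minimal regular model over $k[[\pi]]$. On this model, $\pi^{\delta_v}\omega$ is a unit times $du$ near a smooth point with fiber coordinate $u$. Near a node $uu'=\pi$ it is a unit times $du/u$. In either case its pullback has at most a simple pole. Writing $P^*\omega=h(s)\,ds/s$, we obtain
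\[
q\delta_v+12\ord_s(h)\geq0.
\]
Thus $\ord_s(h)\geq-\lfloor q\delta_v/12\rfloor$, as required.
\end{proof}

\begin{thm}\label{thm:degree}
In the situation of Proposition \ref{prop:ineq}, suppose $j(E)\notin k$. Then $q<12\chi-1$ or $q=12\chi+1$.
\end{thm}

\begin{proof}
Otherwise $q+1-12\chi$ is a nonnegative even integer different from $2$, so it equals $4i+6l$ with $i,l\geq0$. As $j(E)$ is not constant, $a$ and $b$ are nonzero. Hence $G=\Delta^\chi a^ib^l$ is a nonzero form of degree $(q+1)\chi$. It satisfies
\[
v(G)\geq\frac{(q+1)\delta_v}{12}+\chi n_v.
\]
For $v\in S$, one of $\delta_v$ and $n_v$ is positive, so $v(G)\geq1+\lfloor q\delta_v/12\rfloor$. At a pole of $j(E)$, of which there is at least one, we have $v(G)\geq\chi+\lfloor q\delta_v/12\rfloor$. Summing and using Proposition \ref{prop:ineq} gives
\[
(q+1)\chi\geq(q\chi+2)+(\chi-1),
\]
a contradiction.
\end{proof}

Taking $\chi=2$ gives the following, with no supersingularity hypothesis.

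\begin{cor}\label{cor:degree}
A purely inseparable multisection of a non-isotrivial elliptic K3 surface has degree $1$, $5$, $7$, $11$, $13$, $17$, $19$ or $25$. \qed
\end{cor}

\section{Isotrivial fibrations on supersingular K3 surfaces}\label{sec:iso}

The use of non-symplectic automorphisms in the next lemma follows \cite[\S8]{BL}.

\begin{lem}\label{lem:iso}
Let $J\to\P^1$ be an isotrivial Jacobian fibration on a supersingular K3 surface. Then its generic fiber $E$ is supersingular, $\sigma(J)$ is odd, and one of the following holds.
\begin{enumerate}
\item $j(E)\neq0,1728$ and $\sigma(J)=1$.
\item $j(E)=0$ and $p\equiv2\pmod3$.
\item $j(E)=1728$, $p\equiv3\pmod4$, and $\sigma(J)\leq5$.
\end{enumerate}
If $\sigma(J)\geq2$, then $J$ is not generic.
\end{lem}

\begin{proof}
If $j(E)\neq0,1728$, then $E$ is the quadratic twist of a constant curve $E_0$ by a double cover $E_1\to\P^1$ with four branch points. So $J$ is the Kummer surface of $E_0\times E_1$. Its Picard number is $18+\operatorname{rk}\operatorname{Hom}(E_0,E_1)$. Hence both curves are supersingular, and $\sigma(J)=1$ by \cite[\S7]{Og79}.

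If $j(E)=0$ or $1728$, then $E$ has an automorphism of order $n=3$ or $4$ respectively. It multiplies the $2$-form $dt\wedge dx/y$ by a primitive $n$th root of unity. By (D), $n$ divides $p^{\sigma(J)}+1$, and $J$ is not generic if $\sigma(J)\geq2$. Thus $p\equiv-1\pmod n$ and $\sigma(J)$ is odd. By Deuring's criterion, $E$ is supersingular.

Finally, if $j(E)=1728$, the equation is $y^2=x^3+ax$ with $\deg a=8$. Zeros of $a$ of order $1,2,3$ give fibers with root lattices $A_1,D_4,E_7$. So $\NS(J)$ has a sublattice of rank at least $10$ with discriminant prime to $p$. This forces $2\sigma(J)\leq12$, and hence $\sigma(J)\leq5$.
\end{proof}

\begin{cor}\label{cor:iso}
Every isotrivial elliptic fibration on a supersingular K3 surface has a purely inseparable multisection of degree at most $p^2$.
\end{cor}

\begin{proof}
Given Lemma \ref{lem:iso}, this is \cite[Proposition 6.10]{BL}. Indeed, $E$ is supersingular, so $[p]$ is $F^2$ followed by an isomorphism. By (B), $F^2$ kills $\Sha(E)$.
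\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all} and Corollary \ref{cor:every}]
The theorem follows from Corollaries \ref{cor:degree} and \ref{cor:iso}. If $p\geq23$ and $X$ has an exceptional fibration, its Jacobian $J$ is therefore isotrivial, and $\sigma(X)=\sigma(J)+1$. Lemma \ref{lem:iso} excludes each case listed in the corollary.
\end{proof}

\section{An explicit example in characteristic 19}\label{sec:example}

In this section $p=19$. The polynomial
\[
\phi(w)=w^4-9w^3+6w^2-2w+5
\]
has no root in $\F_{19}$, and its discriminant is the non-square $3$. It is therefore irreducible. Let $e$ be a root, and put $\kappa=\F_{19}(e)$ and $N=\#\kappa=19^4$. Every element of $\F_{19}$ is a square in $\kappa$. Set
\[
\alpha=\frac{4e^3}{3e+1},\qquad\beta=e^2,\qquad g=(t-\alpha)(t-\beta),\qquad \Psi_t(x)=x^3-t(3x-2).
\]
The elements $0,1,\alpha,\beta$ are distinct, since $e$ has degree $4$. We consider the elliptic curve
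\begin{equation}\label{eq:E}
E:\quad g\,y^2=\Psi_t(x)
\end{equation}
over $\kappa(t)$. In the coordinates $(gx,g^2y)$ it has Weierstrass coefficients $a=-3tg^2$ and $b=2tg^3$, and $\Delta$ is a constant times $t^2(t-1)g^6$.

Let $E'=E^{(19)}$, and let $V:E'\to E$ be the dual of $F$. Tate's algorithm gives the following singular fibers.
\[
\begin{array}{c|ccccc|c}
t&0&1&\alpha&\beta&\infty&\chi\\ \hline
E&\mathrm{II}&\mathrm I_1&\mathrm I_0^*&\mathrm I_0^*&\mathrm{III}^*&2\\
E'&\mathrm{II}&\mathrm I_{19}&\mathrm I_0^*&\mathrm I_0^*&\mathrm{III}&3
\end{array}
\]
In particular, the minimal model $J$ of $E$ is a non-isotrivial elliptic K3 surface.

\subsection{The Mordell--Weil groups}

\begin{lem}\label{lem:field}
The following hold.
\begin{enumerate}
\item $3e+1=r^2$ for some $r\in\kappa$, and $\alpha-\beta$ is a square in $\kappa$.
\item $\Psi_\alpha$ has three roots $x_1,x_2,x_3=-2e$ in $\kappa$. For $i=1,2$, the element $z_i=3x_i-2$ is not a square.
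\item $\Psi_\beta$ has no root in $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m(w)=w^4+2w^3-4w^2+10w-3$ and $n(w)=w^4+10w^3-4w^2+3w+5$. Expanding modulo $19$ gives
\[
m(w)m(-w)=81\,\phi\!\left(\frac{w^2-1}{3}\right),\qquad
n(w)n(w^{-1})=(w+w^{-1})^4\,\phi\!\left(\frac{2}{w+w^{-1}}\right).
\]
So there is a root $r$ of $m$ with $r^2=3e+1$, and a root $u$ of $n$ with $u+u^{-1}=2/e$. Each generates a field of degree at most $4$ containing $e$, and hence generates $\kappa$.

The norms to $\F_{19}$ of $e-1$, $r$, $r+2$, $u$ are
\[
\phi(1)=1,\qquad m(0)=16,\qquad m(-2)=-1,\qquad n(0)=5.
\]
An element of $\kappa^\times$ is a square, or a cube, exactly when its norm is. Thus $e-1$ and $r$ are squares, $r+2$ is not a square, and $u$ is not a cube. Since $\alpha-\beta=e^2(e-1)/r^2$, we get (1).

We have $\Psi_\alpha=(x+2e)\bigl((x-e)^2-3(\alpha-\beta)\bigr)$, which splits by (1). One finds $z_1+z_2=2r^2-6$ and $z_1z_2=4/r^2$. For $i=1,2$, it follows that
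\[
\left(z_i+\frac2r\right)^2=z_i\left(z_1+z_2+\frac4r\right)=z_i\cdot\frac{2(r-1)^2(r+2)}{r}.
\]
This gives (2).

A root of $\Psi_\beta$ in $\kappa$ could be written as $-e(\nu+\nu^{-1})$, with $\nu$ in the quadratic extension of $\kappa$. Substituting gives $\nu^3+\nu^{-3}=2/e$, so $\nu^3=u^{\pm1}$. Taking norms to $\kappa$ shows that $u^2$ is a cube in $\kappa$, a contradiction.
\end{proof}

We use Shioda's formula \cite[Theorem 8.6]{Shi} for the height of a nonzero section:
\[
h(P)=2\chi+2(P\cdot O)-\sum_v\operatorname{contr}_v(P).
\]
The local term vanishes on identity components. On the other simple components it is $1$ for $\mathrm I_0^*$, $3/2$ for $\mathrm{III}^*$, and at most $90/19$ for $\mathrm I_{19}$.

The cubic $\Psi_t$ is irreducible over $\bar\kappa(t)$, so $E$ and $E'$ have no $2$-torsion over that field. The component groups of their additive fibers are killed by $2$. Applying the formula to twice a point, we find
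\begin{equation}\label{eq:heights}
h(P)\geq1,\qquad h(Q)\geq\frac14\left(6-\frac{90}{19}\right)=\frac{6}{19}
\end{equation}
for all nonzero $P\in E(\bar\kappa(t))$ and $Q\in E'(\bar\kappa(t))$. In particular, both groups are torsion free.

The curve \eqref{eq:E} contains the point
\[
P_0=\left(\frac{2(t-e^3)}{3(t-\beta)},\ \frac{r\,((2-3e)t+e^3)}{2(t-\beta)^2}\right).
\]
To check this, note that $\Psi_t(x)=(x-e)^2(x+2e)$ for this value of $x$, and that $2/27=1/4$ in $\F_{19}$. The section $P_0$ is disjoint from $O$, and meets a non-identity component exactly at $\alpha$ and $\infty$. Its $x$-coordinate at $\alpha$ is $x_3$. Thus $h(P_0)=4-1-3/2=3/2$.

\begin{prop}\label{prop:MW}
We have $E(\kappa(t))=\Z P_0$ and $E'(\kappa(t))=\Z\,F(P_0)$.
\end{prop}

\begin{proof}
Let $P=(x,y)$ be a nonzero point of $E(\kappa(t))$, and fix $i\in\{1,2\}$. We will use the identity
\[
\Psi_t(x)=\Psi_\alpha(x)-(t-\alpha)(3x-2).
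\]
It shows that $x\neq x_i$, since otherwise $(t-\beta)y^2=-z_i$. At any pole of $x$, including $\infty$, the function $\Psi_t(x)/x^3$ takes the value $1$. There $x-x_i$ and $g$ agree up to a local square. We now compute the quadratic Hilbert symbols
\[
\epsilon_v=\bigl(x-x_i,\ z_i(t-\beta)\bigr)_v
\]
at all places $v$ of $\kappa(t)$, using Lemma \ref{lem:field}.

\emph{Suppose $v\neq\alpha,\beta,\infty$.} The second entry is a unit, and a pole of $x$ has even order. If $v(x-x_i)>0$, then $(t-\beta)y^2\equiv-z_i$, so the second entry is a local square. Hence $\epsilon_v=1$.

\emph{Suppose $v=\beta$.} Since $gy^2$ has odd valuation and $\Psi_\beta$ has no root, $x$ has a pole. Thus $x-x_i$ is $t-\beta$ times a local square, and $\epsilon_\beta=-1$.

\emph{Suppose $v=\alpha$.} The second entry is a non-square unit, so $\epsilon_\alpha=(-1)^{v(x-x_i)}$. A pole of $x$ has odd order. If $x$ is regular, then $x(\alpha)\in\{x_1,x_2,x_3\}$. Moreover $v(x-x_i)\leq1$, since otherwise $(\alpha-\beta)y^2\equiv-z_i$. Hence $\epsilon_\alpha=-1$ exactly when $x(\alpha)\in\{\infty,x_i\}$.

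\emph{Suppose $v=\infty$.} Here $g$ is a local square. If $x$ has a pole, then $\epsilon_\infty=1$. Otherwise $x(\infty)=2/3$, because $\Psi_t(x)$ has even valuation. Then $x-x_i\equiv-z_i/3$ is a non-square unit, and $\epsilon_\infty=-1$.

By the product formula, $x$ has a pole at $\infty$ if and only if $x(\alpha)\in\{\infty,x_i\}$. This holds for both $i=1$ and $i=2$. So either $x$ has poles at $\alpha,\beta,\infty$, or it has a pole at $\beta$ and satisfies $x(\alpha)=x_3$ and $x(\infty)=2/3$. In the first case $P$ meets the identity component of every fiber. In the second it meets the same components as $P_0$.

Suppose $P$ meets every identity component. Let $\theta$ be a root of $\Psi_t$. The usual $2$-descent map
\[
E(\bar\kappa(t))/2\longrightarrow\bar\kappa(t,\theta)^\times/2,\qquad P\longmapsto g\,(x-\theta),
\]
is injective. Since $P$ avoids the singular points of all fibers of the Weierstrass model, its image has even valuation everywhere. But $\bar\kappa(t,\theta)=\bar\kappa(\theta)$ is a rational function field, so this image is a square. Hence $P$ is divisible by $2$ over $\bar\kappa(t)$. Its half is unique, and so is defined over $\kappa(t)$.

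It follows that $P_0$ generates $E(\kappa(t))/2$. Thus $E(\kappa(t))$ has rank one, and $P_0$ is a generator by \eqref{eq:heights}.

Finally, $V$ embeds $E'(\kappa(t))$ in $\Z P_0$, and the image contains $VF(P_0)=19P_0$. It does not contain $P_0$, since $h(VQ)=19h(Q)\geq6$ for $Q\neq0$. So $F(P_0)$ generates $E'(\kappa(t))$.
\end{proof}

\subsection{The Tate--Shafarevich groups}

The Tate conjecture holds for $J$ by \cite{ASD}. Therefore $E$ and the isogenous curve $E'$ satisfy the Birch and Swinnerton-Dyer conjecture \cite{Milne,KT}. Since there is no torsion, it says that $\Sha$ is finite and
\begin{equation}\label{eq:BSD}
L^*=\#\Sha\cdot R\cdot\tau\cdot N^{1-\chi}.
\end{equation}
Here $\Sha$ is the Tate--Shafarevich group over $\kappa(t)$, $R$ is the determinant of the height pairing, and $\tau$ is the product of the Tamagawa numbers. The left side is the same for $E$ and $E'$. It equals $\prod_{\lambda\neq1}(1-\lambda)$, where $\lambda$ runs over the eigenvalues of Frobenius on the orthogonal complement of the zero section and the fiber components in $\H^2(J_{\bar\kappa},\Q_\ell(1))$. This complement has dimension $22-17=5$.

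The order of $\Sha(E)$ is a square \cite{LLR}. All these statements also hold over finite extensions of $\kappa$.

\begin{prop}\label{prop:ss}
The surface $J_{\bar\kappa}$ is supersingular.
\end{prop}

\begin{proof}
The Hasse invariant of $E$ is the coefficient of $x^{18}$ in $(x^3+ax+b)^9$, namely
\[
A=84b^3+504a^3b=-8t^3(t-8)g^9.
\]
Frobenius acts on $\H^2(J,\cO_J)=\H^1(\P^1,\cO(-2))$ through the coefficient of $t^{18}$ in $A$. Write $g=t^2+c_1t+c_2$. Up to the factor $-8$, this coefficient is
\[
(12c_1^4+5c_1^2c_2-2c_2^2)-8(8c_1^3-4c_1c_2).
\]
Substituting $c_1=-e^2(7e+1)/(3e+1)$ and $c_2=4e^5/(3e+1)$ gives
\[
\frac{4e^6(e+7)\phi(e)}{(3e+1)^4}=0.
\]
So the formal Brauer group of $J$ has height at least $2$.

Suppose the height is finite. The number of eigenvalues $\lambda$ that are not $19$-adic units is twice the height, so the height is $2$. Because of $P_0$, the five eigenvalues are $1,\lambda_1^{\pm1},\lambda_2^{\pm1}$, where $\lambda_1,\lambda_2$ have positive valuation. They are the roots of a quadratic polynomial over $\Q_{19}$.

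Pass to an extension of $\kappa$ of even degree $d$ over which all fiber components are defined. Then
\[
L^*=\frac{(1-\lambda_1^d)^2(1-\lambda_2^d)^2}{(\lambda_1\lambda_2)^d}
\]
is a square in $\Q_{19}$. The rank is still one, so $R=3/2$, while $\tau=4\cdot4\cdot2$. By \eqref{eq:BSD}, $48$ is a square in $\Q_{19}$, which is false.

The height is therefore infinite. As $J$ is elliptic, its geometric Picard number is $22$ by \cite[Theorem 1.7]{Artin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:19}]
Let $\Sigma$ and $\Sigma'$ be the $19$-primary parts of the Tate--Shafarevich groups of $E$ and $E'$ over $\kappa(t)$.

The Galois group of $\kappa$ acts on $E(\bar\kappa(t))\cong\Z^5$ through a finite group. Its order is prime to $19$, since $\mathrm{GL}_5(\Z)$ has no element of order $19$. By inflation and restriction, $\Sigma$ injects into $\Sha(E_{\bar\kappa(t)})$. By Proposition \ref{prop:ss} and (B), $\Sigma$ is killed by $19$. Hence
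\begin{equation}\label{eq:contain}
F(\Sigma)\subset\ker(V:\Sigma'\to\Sigma).
\end{equation}

Since $J$ is supersingular, the eigenvalues $\lambda$ are roots of unity, and $L^*$ is a nonzero integer. For $E$ we have $\chi=2$ and $R=3/2$, and $\tau$ is prime to $19$. For $E'$ we have $\chi=3$ and $R=19\cdot3/2$, by Proposition \ref{prop:MW}. So \eqref{eq:BSD} gives
\[
\#\Sigma\geq N,\qquad \#\Sigma'/\#\Sigma\leq N/19.
\]
The Cassels--Tate pairings on $\Sigma$ and $\Sigma'$ are perfect, and the dual isogenies $F$ and $V$ are adjoint for them; see \cite[I.6, III.9]{ADT} and \cite{Suz}. If $F$ were injective on $\Sigma$, then $V:\Sigma'\to\Sigma$ would be surjective. Its kernel would have order at most $N/19$, contradicting \eqref{eq:contain}.

Thus some nonzero class $T\in\Sigma$ is killed by $F$. It remains nonzero over $\bar\kappa(t)$, and hence over $k(t)$, since a section over $k$ specializes to one over $\bar\kappa$. By (A), its minimal model is a supersingular K3 surface. This fibration is non-isotrivial, has no section, and has a purely inseparable multisection of degree $19$.
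\end{proof}

\section{General elliptic supersingular K3 surfaces}\label{sec:general}

We return to arbitrary $p\geq5$. The first lemma says that exceptional torsors under an ordinary curve do not move. It is a variant of the finiteness theorem of Yuan \cite{Yuan} and of Zou's result on generic twists \cite{Zou}. We include a proof.

\begin{lem}\label{lem:rigid}
Let $\Omega_0\subset\Omega$ be algebraically closed fields, and let $E$ be an ordinary elliptic curve over $\Omega_0(t)$. Every class $T\in\Sha(E_{\Omega(t)})$ killed by a power of Frobenius is defined over $\Omega_0(t)$.
\end{lem}

\begin{proof}
Suppose $F^n$ kills $T$, and put $q=p^n$. Choose a dense affine open $U\subset\P^1_{\Omega_0}$ over which $E$ extends to an ordinary elliptic curve $\mathcal E$. Let $G\subset\mathcal E$ be the kernel of $F^n$. Over $U_\Omega$, the minimal model of $T$ is an $\mathcal E$-torsor. Its pushforward by $F^n$ has a rational section, hence a section. So $T$ comes from the flat cohomology group $\H^1(U_\Omega,G)$. It suffices to show that this group equals $\H^1(U,G)$.

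Choose a connected finite \'etale Galois cover $W\to U$, with group $\Gamma$, on which $G\cong\mu_q$. As $G(W)$ is trivial, $\H^1(U,G)=\H^1(W,G)^\Gamma$, and likewise over $\Omega$. Let $\overline W$ be the smooth compactification of $W$. By Kummer theory, $\H^1(W,\mu_q)$ is an extension of the degree zero part of $(\Z/q)^{\overline W\setminus W}$ by $\Pic(\overline W)[q]$. Neither group changes on passing from $\Omega_0$ to $\Omega$.
\end{proof}

\begin{prop}\label{prop:generic}
A generic supersingular K3 surface $X$ of Artin invariant $\sigma\geq3$ has no exceptional fibration.
\end{prop}

\begin{proof}
Let $\Omega\supset k$ be the ground field of $X$. For a supersingular K3 surface $Z$ over $\Omega$, let $d(Z)$ be the least transcendence degree over $k$ of an algebraically closed field of definition of $Z$. By (C), $d(Z)\leq\sigma(Z)-1$, with equality exactly when $Z$ is generic. Elliptic fibrations and their sections descend to any such field, because line bundles do.

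Let $J$ be the Jacobian of an exceptional fibration on $X$. By (B), $\sigma(J)=\sigma-1$ and $d(X)\leq d(J)+1$. Thus $d(J)=\sigma-2$, and $J$ is generic of Artin invariant at least $2$. By Lemma \ref{lem:iso}, the fibration is not isotrivial, so its generic fiber is ordinary. Lemma \ref{lem:rigid} now gives $d(X)\leq d(J)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:open}
Let $\mathcal X\to B$ be a projective family of supersingular K3 surfaces of constant Artin invariant over an integral $k$-variety. If the geometric generic fiber $Z$ has no exceptional fibration, then neither does $X_b$ for $b$ in a dense open subset of $B$.
\end{prop}

\begin{proof}
We may replace $B$ by any variety that is dominant and generically finite over it. By \cite[Theorem 6.1]{LM}, $\Aut(Z)$ is finitely generated and acts on the nef cone with a rational polyhedral fundamental domain. So it has finitely many orbits on elliptic fibrations, and on nef classes of any given positive square.

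We may assume that $\Lambda=\NS(Z)$ and $\Aut(Z)$ are defined over $B$. Specialization $\Lambda\to\NS(X_b)$ is an isomorphism, since the ranks and discriminants agree. It preserves nef cones \cite[Corollary 2.4]{LM}. It therefore matches the elliptic fibrations on $Z$ and $X_b$, which are given by the primitive nef isotropic classes $\ell$. A fibration is Jacobian exactly when $\ell\cdot\Lambda=\Z$.

Suppose $\ell$ is exceptional on $X_b$. By Corollaries \ref{cor:degree} and \ref{cor:iso}, it has a purely inseparable multisection $R$ of degree $q\in\{p,p^2\}$. We claim that, after shrinking $B$, there is an upper bound for $R^2$ independent of $b$, $\ell$ and $R$.

Since there are finitely many orbits of fibrations, we may fix $\ell$ and $q$. Pull back $Z\to\P^1$ by the Frobenius of degree $q$, resolve the singularities, and spread out. We get elliptic surfaces $Y_b$ and maps $\pi:Y_b\to X_b$ of degree $q$. The curves $C_i$ contracted by $\pi$ lie in fibers. Their intersection matrix is negative definite, and we may assume it is independent of $b$.

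The only other curve above $R$ is a section $Q$ of $Y_b$, with $\pi_*Q=R$. Thus $\pi^*R=qQ+D$, with $D$ supported on the $C_i$. We have
\[
D\cdot C_i=-q\,Q\cdot C_i\in\{0,-q\},
\]
which leaves finitely many possibilities for the coefficients of $D$. A section of an elliptic surface has $Q^2\leq0$. Hence
\[
R^2=\pi^*R\cdot Q\leq D\cdot Q
\]
is bounded, which proves the claim.

Since $R^2\geq-2$, the class $R+\ell$ is nef. Its square $R^2+2q$ is positive and bounded. After applying an element of $\Aut(Z)$, we may assume that $R+\ell$ lies in a fixed finite set. Then $\ell$ and $R$ have bounded degree with respect to a fixed ample class. In particular, only finitely many $\ell$ remain.

For each of these $\ell$, and each $q$, consider the maps $\P^1\to X_b$ of bounded degree that lift the Frobenius of degree $q$ on the base of the fibration. They are parametrized by a scheme of finite type over $B$. Its generic fiber is empty, because $\ell$ is neither Jacobian nor exceptional on $Z$. Removing the closures of these finitely many images from $B$ finishes the proof.
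\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $\sigma\geq3$, apply Propositions \ref{prop:generic} and \ref{prop:open} to a family dominating each component of $M_\sigma$. For $\sigma=1$, every fibration is Jacobian by (B), since Artin invariants are positive.

A surface $X$ with $\sigma=2$ is the Kummer surface of a supersingular abelian surface $A$ \cite[Theorem 7.10]{Og79}. Choose an elliptic curve $E_0\subset A$. The induced map $X\to(A/E_0)/\{\pm1\}=\P^1$ is an isotrivial elliptic fibration. It has no section by Lemma \ref{lem:iso}, as $\sigma$ is even. By Corollary \ref{cor:iso}, it is exceptional.
\end{proof}

\end{document}
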